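\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}

\newcommand{\maI}{\mathcal I}
\newcommand{\maJ}{\mathcal J}
\newcommand{\maG}{\mathcal G}
\newcommand{\bJ}{\mathbf J}

\begin{document}

\title[Simply connected covers in o-minimal structures]{Simply connected covers in o-minimal structures with definable Skolem functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dinis, Edmundo and Mamino proved that, in an o-minimal structure with definable Skolem functions, locally definable manifolds have the three properties on which covering space theory rests: connected ones are uniformly definably path connected, there are arbitrarily fine admissible covers by definably simply connected open sets, and definable paths and homotopies lift to coverings. We give a short proof based on cell decomposition. Its main step writes every open definable set as a finite union of open sets built from a point by repeatedly adding convex fibres with a continuous section. We also derive directly the existence of universal coverings and the finiteness and invariance of the fundamental group.
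\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mathbb M=(M,<,\dots)$ is an o-minimal structure with definable Skolem functions, and definability allows parameters. Our subject is the fundamental group built from definable paths, together with the associated theory of locally definable covering maps.

Over a real closed field this theory can be based on triangulation; see \cite{dk,bo,bao}. Over an ordered group it was developed by Edmundo, Eleftheriou and Prelli \cite{eep}, who reduced it to a short list of properties, called (P1) and (P2). A fundamental group for arbitrary o-minimal structures was defined in \cite{emprt}, where these properties were verified for its version relative to a product of group-intervals. Dinis, Edmundo and Mamino \cite{dem} then proved (P1) and (P2) assuming only definable Skolem functions. This is the main result of \cite{dem}, and it is Theorem~\ref{main} below.

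The proof in \cite{dem}, the only one we know of, covers open sets by cells \cite[Theorem 2.2]{emprt} and shows that every cell is definably simply connected. The projection of a cell is only known to have local continuous sections, so homotopies have to be lifted along it across the changes of section. This requires modifying paths by constants and analysing chains of staircase paths in a decomposed rectangle \cite[Lemma 3.10]{dem}. Both this lifting and the lifting to coverings use definable normality and the shrinking lemma from \cite{emp}.

We avoid that step by choosing different open sets. A \emph{tower} is an open set which comes with convex fibres and a \emph{global} continuous section at every level. One formula shows that towers are simply connected (Lemma~\ref{towers}), and an induction on the number of coordinates shows that finitely many towers cover any open definable set (Theorem~\ref{cover}). Skolem functions are used once, to choose a point in each fibre of a cell. Lifting to coverings is proved by a single argument for paths and homotopies, with no shrinking (Lemma~\ref{lift}). These three statements make up the proof, which is given in Subsection~\ref{sub main}. Beyond the definition of the fundamental groupoid, it relies only on the basic Fact~\ref{basic}. In particular it needs neither coverings by open cells, nor dimension theory, nor normality, nor the structure theorem for Skolem functions obtained later in \cite{de}.

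Several ingredients are borrowed. The homotopy by minima and maxima is that of \cite[Lemma 3.7]{dem}, and contracting a set onto a section is the usual way to treat cells over an ordered group \cite{bf}. Retracting an open set onto a cell is a device of Wilkie \cite[Lemma 1]{w}, also used in \cite{eep2} and in the proof of \cite[Theorem 3.4]{dem}. Lifting cell by cell goes back at least to \cite{eo} and is used in \cite{eep,dem}; our continuity argument adapts the classical one \cite[Section 1.1]{h}. What we add is the covering by towers, which makes the simple connectedness of cells unnecessary, and the observation that the lifting needs no normality.

In \cite{dem} the applications are obtained by referring to the arguments of \cite{eep}. In Subsection~\ref{sub univ} we prove those about universal coverings and fundamental groups directly, by the classical method of cocycles on a good cover. Subsection~\ref{sub mon} comments on monodromy. Numbered references to \cite{dem} are to its arXiv version.

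\section{Preliminaries}

That $\mathbb M$ has \emph{definable Skolem functions} means that for every definable family $(A_x)_{x\in D}$ of nonempty sets there is a definable map $t$ on $D$ with $t(x)\in A_x$. We write $\pi:M^{n+1}\to M^n$ for the projection forgetting the last coordinate, and $A_x$ for the fibre of $A\subseteq M^{n+1}$ over $x\in M^n$. An \emph{open box} is a product of open intervals.

\begin{fact}[{\cite[Chapter 3]{vdd}}]\label{basic}
In any o-minimal structure:
\begin{enumerate}
\item Finitely many definable subsets of $M^n$ admit a common cell decomposition. The domain of a definable function can be partitioned into finitely many cells on which the function is continuous.
\item Intervals and cells are definably connected. Hence a definable set has finitely many definably connected components, each definable and relatively open.
\item Every cell is mapped homeomorphically onto an open cell by some coordinate projection.
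\item A continuous definable function $[a,b]\to M$ has a minimum and a maximum.
\end{enumerate}
\end{fact}

\subsection{Locally definable manifolds and covering maps}

We use the definitions of \cite{eep,dem}. A \emph{locally definable manifold} is a set $X=\bigcup_i X_i$ with injective charts $\theta_i:X_i\to M^n$ such that all sets $\theta_i(X_i\cap X_j)$ are open and definable and all transition maps are definable homeomorphisms. The charts give $X$ its topology. A subset is \emph{locally definable} if it is definable in every chart, and \emph{definable} if it also lies in finitely many charts. A map is \emph{locally definable} if it restricts on each definable set to a definable map with definable image. We call $X$ \emph{definably connected} if its only clopen locally definable subsets are $\emptyset$ and $X$. An open cover is \emph{admissible} if each chart, and hence each definable subset, is covered by finitely many of its members.

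Let $S$ be definably connected. A continuous locally definable surjection $p:X\to S$ is a \emph{locally definable covering map} if $S$ has an admissible cover by open definable sets $U_l$ over which $p$ is \emph{trivial}. This means that $p^{-1}(U_l)$ is a disjoint union of open definable sets, the \emph{sheets}, each mapped homeomorphically onto $U_l$.

\begin{nrmk}\label{sheet}
Let $T$ be a definably connected definable set and $G:T\to p^{-1}(U_l)$ a continuous definable map. The preimage of each sheet is definable and clopen in $T$. So $G(T)$ lies in one sheet $V$, and $G=(p|_V)^{-1}\circ p\circ G$.
\end{nrmk}

\subsection{The o-minimal fundamental group}

A \emph{basic $d$-interval} is an interval $[a,b]$, $a<b$, with one of its two directions. A \emph{$d$-interval} $\maI=\maI_1\wedge\dots\wedge\maI_k$ is a finite sequence of basic ones glued end to start. It runs from $0_\maI$ to $1_\maI$. A \emph{definable path} is a continuous definable map $\gamma:\maI\to X$; its endpoints are denoted $\gamma_0,\gamma_1$. Concatenation is written $\gamma\cdot\delta$, and $\mathbf c_\maI$ denotes a constant path.

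A \emph{definable homotopy} between two paths with domain $\maI$ is a continuous definable map $\maI\times\maJ\to X$, with $\maJ$ a $d$-interval, which restricts to these paths at $0_\maJ$ and $1_\maJ$. For $\gamma:\maI\to X$ and $\delta:\maJ\to X$ with the same endpoints, $\gamma\approx\delta$ means that there are $\maI',\maJ'$ with $\maJ'\wedge\maI=\maJ\wedge\maI'$ and a definable homotopy with fixed endpoints between $\mathbf c_{\maJ'}\cdot\gamma$ and $\delta\cdot\mathbf c_{\maI'}$. The following formal properties hold in every o-minimal structure.

\begin{fact}[{\cite[Subsection 2.2]{emprt}}]\label{groupoid}
The relation $\approx$ is an equivalence relation. Its classes $[\gamma]$ form a groupoid $\Pi_1(X)$ under concatenation, with the constant paths as identities and the reversed paths as inverses. This groupoid is functorial for continuous locally definable maps. Two paths with the same domain which are definably homotopic with fixed endpoints have the same class.
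\end{fact}

The group of loops at $e$ in $\Pi_1(X)$ is $\pi_1(X,e)$. We call $X$ \emph{definably simply connected} if it is definably path connected and $\pi_1(X,e)=1$ for one, and hence every, point $e$.

A family of paths $(\gamma_x)_{x\in D}$ is \emph{definable} if their domains have a bounded number of basic pieces, and the initial and final points of the pieces and the graphs of the $\gamma_x$ on them are definable uniformly in $x$. We call $X$ \emph{uniformly definably path connected} if for every $e\in X$ and every definable $D\subseteq X$ there is a definable family of paths $\gamma_x$ in $X$ from $e$ to $x$, for $x\in D$. When $X$ is definable one may take $D=X$. It is enough to check the condition for one $e$, since a fixed path can be prefixed to the family.

\section{Main results}

\subsection{The main properties}\label{sub main}

We prove the following theorem.

\begin{thm}[{\cite[Properties 3.1]{dem}}]\label{main}
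Locally definable manifolds in $\mathbb M$ have the following properties.
\begin{itemize}
\item[(P1)]
\begin{itemize}
\item[(a)] Every definably connected one is uniformly definably path connected.
\item[(b)] Let $p:X\to S$ be a locally definable covering map and $\gamma$ a definable path in $S$.
\textup{(i)} For each $x\in p^{-1}(\gamma_0)$, exactly one definable path $\tilde\gamma$ in $X$ lifts $\gamma$ and starts at $x$.
\textup{(ii)} If $F$ is a definable homotopy from $\gamma$ to $\delta$, exactly one definable homotopy $\tilde F$ lifts $F$ and starts at $\tilde\gamma$. It ends at a lifting of $\delta$, and it fixes the endpoints if $F$ does.
\end{itemize}
\item[(P2)] Every admissible cover by open definable sets is refined by an admissible cover by definably simply connected open definable sets.
\end{itemize}
\end{thm}

\begin{defn}
The one-point space $M^0$ is a \emph{tower}. An open definable set $V\subseteq M^{n+1}$ is a \emph{tower} if $B=\pi(V)$ is a tower, every fibre $V_x$ is convex, and $V$ contains the graph of a continuous definable function $s:B\to M$.
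\end{defn}

A tower need not be a cell, since the ends of its fibres need not vary continuously.

\begin{lem}\label{towers}
Every tower is uniformly definably path connected and definably simply connected.
\end{lem}

\begin{proof}
This is clear for $M^0$. Let $V,B,s$ be as in the definition, and assume the result for $B$. Put $\sigma(x)=(x,s(x))$ and fix $b\in B$.

Let $(\gamma_x)_{x\in B}$ be a definable family of paths in $B$ from $b$ to $x$. To reach $(x,y)\in V$ from $\sigma(b)$, follow $\sigma\circ\gamma_x$ and then, if $y\ne s(x)$, the vertical segment from $\sigma(x)$ to $(x,y)$, parametrized by its last coordinate. These paths form a definable family in $V$.

Now let $(\beta,y):\maI\to V$ be a definable loop at $\sigma(b)$, and put $z=s\circ\beta$. Choose $c<d$ such that $y$ and $z$ take their values in $[c,d]$, and set
\[
H(t,r)=\bigl(\beta(t),\ \max\{y(t),\min\{z(t),r\}\}\bigr),\qquad t\in\maI,\ r\in[c,d].
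\]
The last coordinate lies between $y(t)$ and $z(t)$, so $H$ takes values in $V$ and fixes the endpoints. It is a homotopy from $(\beta,y)$ to $(\beta,\max\{y,z\})$. Exchanging $y$ and $z$ gives a homotopy from $(\beta,z)=\sigma\circ\beta$ to the same loop. Hence $[(\beta,y)]=\sigma_*[\beta]=1$.
\end{proof}

\begin{thm}\label{cover}
Every open definable subset of $M^n$ is a finite union of towers.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $U\subseteq M^{n+1}$ be open and definable, and partition it into cells. For each of these cells $C$, Skolem functions give a definable $t:\pi(C)\to M$ with graph in $C$. After partitioning $\pi(C)$ into cells and restricting $C$ accordingly, we may assume that $t$ is continuous on the cell $D=\pi(C)$. It suffices to cover $C$ by finitely many towers contained in $U$.

Let $\rho$ be a coordinate projection mapping $D$ homeomorphically onto an open set. Then $s=t\circ(\rho|_D)^{-1}\circ\rho$ is a continuous definable extension of $t$ to the open set $\rho^{-1}(\rho(D))$. So
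\[
B=\{x\in\rho^{-1}(\rho(D)):(x,s(x))\in U\}
\]
is an open definable set containing $D$. Put
\[
V=\{(x,y)\in B\times M:\text{some open box inside $U$ contains $(x,y)$ and $(x,s(x))$}\}.
\]
This definable subset of $U$ contains the graph of $s|_B$, and it is open because $s$ is continuous. Each fibre $V_x$ is a union of intervals containing $s(x)$, so it is convex. By induction $B$ is a finite union of towers $B_j$. Then $V$ is the union of the towers $V\cap\pi^{-1}(B_j)$.

It remains to see that $C\subseteq V$. Fix $x\in D$, and call $y,y'\in C_x$ \emph{linked} if some open box inside $U$ contains $(x,y)$ and $(x,y')$. This is a definable equivalence relation: if $N\times I$ and $N'\times I'$ are boxes inside $U$ with a common point over $x$, then so is $(N\cap N')\times(I\cup I')$. Its classes are open in $C_x$, which is definably connected, so there is only one class. Since $s(x)\in C_x$, we get $C_x\subseteq V_x$.
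\end{proof}

By a \emph{tower in} a manifold $X$ we mean a set $\theta_i^{-1}(V)$, where $V\subseteq\theta_i(X_i)$ is a tower.

\begin{proof}[Proof of \textup{(P2)} and \textup{(P1)(a)}]
Let $\{U_l\}$ be an admissible cover of $X$ by open definable sets. For each chart $X_i$ choose finitely many $U_l$ covering it, and write each of the corresponding sets $X_i\cap U_l$ as a finite union of towers. These towers form an admissible cover refining $\{U_l\}$. With Lemma~\ref{towers} this proves (P2).

Suppose that $X$ is definably connected. Fix $e\in X$ and an admissible cover by towers. Let $P$ be the set of points joined to $e$ by a definable path. Each tower is contained in $P$ or disjoint from it. So $P$ is clopen and, by admissibility, locally definable. Hence $P=X$. Given a definable $D\subseteq X$, cover it by towers $O_1,\dots,O_m$ and fix a path from $e$ to a point of each. For $x\in D$ take the first $O_j$ containing $x$, follow the fixed path to $O_j$, and continue with the family given by Lemma~\ref{towers}. This proves (P1)(a).
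\end{proof}

The remaining property holds in any o-minimal structure.

\begin{lem}\label{lift}
Let $p:X\to S$ be a locally definable covering map, $T\subseteq M^k$ a definable set and $\maJ$ a $d$-interval. Let $F:T\times\maJ\to S$ and $g:T\to X$ be continuous definable maps with $p\circ g=F(\cdot,0_\maJ)$. Then there is a unique continuous definable $G:T\times\maJ\to X$ with $p\circ G=F$ and $G(\cdot,0_\maJ)=g$.
\end{lem}

\begin{proof}
Treating the basic pieces of $\maJ$ one after another, we may assume that $\maJ=[c,d]$. We take it directed upwards, the other case being symmetric. Cover the image of $F$ by open definable sets $U_1,\dots,U_m$ over which $p$ is trivial.

\emph{Uniqueness.} Near any point, two liftings take values in two fixed sheets over the same $U_l$, and these are equal or disjoint. So the definable set where the liftings agree is clopen. It meets every segment $\{t\}\times[c,d]$, so it is everything.

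\emph{Construction.} Take a cell decomposition of $T\times[c,d]$ compatible with the sets $F^{-1}(U_l)$. Let $C_0,\dots,C_q$ be the cells over a given cell $E\subseteq T$, from bottom to top. They are alternately graphs and bands, and $C_0=E\times\{c\}$. Of two consecutive cells one is a graph. A set $F^{-1}(U_l)$ containing that graph is relatively open, so it meets the other cell, and hence contains it. Thus each $F(C_i\cup C_{i+1})$ lies in some $U_l$.

Put $G(t,c)=g(t)$ on $C_0$. Suppose that $G$ is a continuous definable lifting of $F$ on $C_i$, and that $F(C_i\cup C_{i+1})\subseteq U_l$. By Remark~\ref{sheet}, $G=(p|_V)^{-1}\circ F$ on $C_i$ for one sheet $V$ over $U_l$. Define $G$ on $C_{i+1}$ by the same formula. After finitely many steps we have a definable lifting $G$ on $T\times[c,d]$. It is continuous on each $C_i\cup C_{i+1}$, and therefore on each vertical segment.

\emph{Continuity.} Fix $t_0\in T$, and let $K$ be the definable set of all $r$ such that $G(\cdot,r)$ is continuous at $t_0$. It contains $c$. Each point of $\{t_0\}\times[c,d]$ has a relatively open neighbourhood $N\times I$, with $I$ an interval, which $F$ maps into some $U_l$. For $t\in N$, Remark~\ref{sheet} puts $G(\{t\}\times I)$ in a single sheet $V_t$ over $U_l$. If $I$ meets $K$, then $V_t=V_{t_0}$ for all $t$ near $t_0$. In that case $G=(p|_{V_{t_0}})^{-1}\circ F$ near $\{t_0\}\times I$, so $G$ is continuous at every point of $\{t_0\}\times I$, and $I\subseteq K$. It follows that $K$ is clopen. Hence $K=[c,d]$, and $G$ is continuous at every point over $t_0$.
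\end{proof}

\begin{proof}[Proof of \textup{(P1)(b)}]
For (i), let $T$ be a point. For (ii), let $T$ be each basic piece of the domain of $\gamma$ in turn. By uniqueness in (i), the resulting liftings agree over the common endpoints of the pieces, so they glue to $\tilde F$. For the same reason $\tilde F(t,\cdot)$ is constant whenever $F(t,\cdot)$ is.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{nrmk}
If a definably connected definable set $D\subseteq X$ is open, or is a cell in a chart, then it is itself a manifold. So (P1)(a) gives a definable family of paths \emph{inside} $D$. In \cite[Corollary 3.15(1)]{dem} this is asserted for every definably connected definable $D$, but some restriction is necessary, because curve selection can fail (compare \cite[Example 2.14]{emp}).

Indeed, let $M=\Gamma_1\cup\{\infty\}\cup\Gamma_2$, ordered from left to right, where the $\Gamma_i$ are copies of $(\mathbb Q,<,+,0,1)$ and there is no further structure. This is o-minimal and has definable Skolem functions. Definable subsets of $\Gamma_1\times\Gamma_2$ are finite unions of products, so a continuous definable map from an interval of one $\Gamma_i$ to the other is constant. The set $D=(\Gamma_1\times\Gamma_2)\cup\{(\infty,\infty)\}$ is definably connected. A definable path in $D$ leaving $(\infty,\infty)$ would map some interval of $\Gamma_1$ or $\Gamma_2$ into $\Gamma_1\times\Gamma_2$, with limit $(\infty,\infty)$ at one end. This is impossible, since one of its coordinates is constant on that interval.
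\end{nrmk}

\subsection{Universal covering maps and fundamental groups}\label{sub univ}

Let $X$ be a nonempty definably connected locally definable manifold. Fix an admissible cover $\{O_i\}$ by towers, points $e_i\in O_i$, and a base index $0$. For $x\in O_i\cap O_j$ introduce a symbol $g_{ij}(x)$ which depends only on $i$, $j$ and the definably connected component of $x$ in $O_i\cap O_j$. Let $\maG$ be the groupoid whose objects are the indices, generated by the arrows $g_{ij}(x):i\to j$ subject to
\[
g_{ij}(x)\,g_{jk}(x)=g_{ik}(x)\qquad(x\in O_i\cap O_j\cap O_k).
\]
We compose from left to right. Note that $g_{ii}(x)=1$ and $g_{ji}(x)=g_{ij}(x)^{-1}$.

Let $U$ be the set of pairs $(x,h)$ with $x\in O_i$ and $h\in\maG(0,i)$ for some $i$, modulo the identifications $(x,h)\sim(x,h\,g_{ij}(x))$ for $x\in O_i\cap O_j$. The relations make $\sim$ an equivalence relation. Put $u(x,h)=x$. For $h\in\maG(0,i)$ let $O_h\subseteq U$ be the image of $O_i\times\{h\}$. These sets partition $u^{-1}(O_i)$, and $u$ maps each bijectively onto $O_i$. For $h'\in\maG(0,j)$, the set $u(O_h\cap O_{h'})$ is a union of components of $O_i\cap O_j$, so it is open and definable. Thus the $O_h$ are the charts of a locally definable manifold structure on $U$.

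\begin{prop}\label{nerve}
We have $\pi_1(X,e_0)\simeq\maG(0,0)$. Moreover $u:U\to X$ is a locally definable covering map, and $U$ is definably simply connected.
\end{prop}

\begin{proof}
For $x\in O_i$ let $\lambda_i(x)$ be the common class of the definable paths in $O_i$ from $e_i$ to $x$. The components of $O_i\cap O_j$ are definably path connected by (P1)(a). So $g_{ij}(x)\mapsto\lambda_i(x)\lambda_j(x)^{-1}$ is well defined, and it extends to a functor $\Phi:\maG\to\Pi_1(X)$.

Let $\gamma$ be a definable path from $e_0$ to $e_i$. Cover its image by finitely many $O_j$. Mark the ends of the basic pieces of its domain and the boundary points of the sets $\gamma^{-1}(O_j)$. Cut the domain at the marked points and at one more point between any two consecutive ones. Each resulting piece lies in any of these $\gamma^{-1}(O_j)$ that contains its marked end. Cutting does not change the class: if $\gamma'$ is the subdivided path, then $\gamma'(\min\{\cdot,r\})\cdot\gamma(\max\{\cdot,r\})$ deforms $\mathbf c\cdot\gamma$ into $\gamma'\cdot\mathbf c$ as $r$ runs through the domain of $\gamma$.

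So we may write $\gamma=\gamma^1\cdots\gamma^m$, where $\gamma^\nu$ runs in $O_{i_\nu}$ from $x_{\nu-1}$ to $x_\nu$. Put
\[
w=g_{0i_1}(x_0)\,g_{i_1i_2}(x_1)\cdots g_{i_mi}(x_m)\in\maG(0,i).
\]
Then $\Phi(w)=[\gamma]$, because $\lambda_{i_\nu}(x_{\nu-1})^{-1}\lambda_{i_\nu}(x_\nu)=[\gamma^\nu]$. Every arrow $0\to i$ is a product of generators, so it arises in this way from some path, since the $O_j$ are definably path connected. By (P1)(a) each $\maG(0,i)$ is nonempty, so $u$ is surjective and is a covering map.

Lifting $\gamma$ piece by piece from $(e_0,1)$, we end at $(e_i,w)$. By (P1)(b), $w$ therefore depends only on $[\gamma]$. Hence $\Phi$ is a bijection from $\maG(0,i)$ onto the classes of paths from $e_0$ to $e_i$. Every chart $O_w$ is reached from $(e_0,1)$, so $U$ is definably path connected. A loop in $U$ at $(e_0,1)$ projects to a loop with $w=1$. The projected loop is then trivial, and so is the original one by (P1)(b).
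\end{proof}

A covering $u:U\to X$ with $U$ definably connected is \emph{universal} if, for every locally definable covering map $p:Y\to X$ with $Y$ definably connected, there is a locally definable covering map $q:U\to Y$ with $u=p\circ q$, respecting prescribed base points over a common point of $X$. A manifold is \emph{Lindel\"of} if it has a countable admissible cover by open definable sets. It is \emph{paracompact} if it has an admissible cover by open definable sets such that each definable set meets only finitely many members.

\begin{thm}[{cf.\ \cite[Theorem 3.17]{dem}}]\label{univ}
The covering $u:U\to X$ is universal. If $X$ is Lindel\"of or paracompact, then so is $U$. The group $\pi_1(X)$ is countable if $X$ is Lindel\"of, and finitely presented if $X$ is definable.
\end{thm}

\begin{proof}
Let $p:Y\to X$ be as above. For $v\in U$, take a path from the base point to $v$, project it to $X$, lift it to $Y$ from the base point, and let $q(v)$ be its end. This is well defined by Proposition~\ref{nerve} and (P1)(b). The map $q$ is surjective because $Y$ is definably path connected.

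By (P2), $X$ has an admissible cover by definably path connected open definable sets $N$ over which both $u$ and $p$ are trivial. On each sheet of $u$ over $N$ we have $q=(p|_V)^{-1}\circ u$ for a single sheet $V$ of $p$. By Fact~\ref{basic}(2) and Remark~\ref{sheet}, a definable set meets only finitely many sheets over each $N$. So the sheets form admissible covers of $U$ and of $Y$, and $q$ is a locally definable covering map.

For the other assertions, start from a finite, countable or locally finite admissible cover of $X$. Splitting each member into finitely many towers gives a cover $\{O_i\}$ of the same kind. In the finite case $\maG$ has finitely many objects, generators and relations, so $\maG(0,0)$ is finitely presented. In the countable case $\maG$ is countable, and so is the atlas $\{O_h\}$. In the locally finite case each $O_h$ meets only finitely many $O_{h'}$, namely those with $h'=h\,g_{ij}(x)$ for some $j$ and $x$.
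\end{proof}

\begin{thm}[{\cite[Theorems 3.18, 3.19 and 3.25]{dem}}]\label{inv}
In each of the following situations, the fundamental group of $X$ is isomorphic to $\pi_1(X)$ and $u$ remains a universal covering.
\begin{enumerate}
\item We pass to an elementary extension or an o-minimal expansion of $\mathbb M$.
\item We have $(M,<)=(\mathbb R,<)$ and allow all continuous paths, homotopies and coverings.
\item The charts of $X$ take values in a product $\bJ$ of definable group-intervals, and we allow only $d$-intervals whose basic pieces lie in factors of $\bJ$. (This gives the group $\pi_1^{\bJ}(X)$ of \cite{emprt}.)
\end{enumerate}
\end{thm}

\begin{proof}
We check that Proposition~\ref{nerve} holds in the new setting with the same $\maG$ and the same construction of $U$.

(1) The new structure has definable Skolem functions. Indeed, by o-minimality it is enough to select a point of each open interval as a definable function of its ends, and such a selection is inherited from $\mathbb M$. Towers remain towers and cells remain cells. The components of a finite union of cells are determined by which cells meet the closures of which others. So the generators and relations of $\maG$ do not change.

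(2) The homotopy in Lemma~\ref{towers} applies to all continuous loops, and the components of $O_i\cap O_j$ are path connected. Paths can be cut into pieces by compactness, and lifting is classical. So the proof of Proposition~\ref{nerve} applies, and a simply connected topological covering of $X$ is universal.

(3) Every interval introduced in Lemma~\ref{towers} can be taken inside a factor of $\bJ$, and lifting or cutting a path keeps its pieces inside these factors. Fact~\ref{groupoid} also holds for such paths \cite[Section 3]{emprt}. So the same proofs apply. Note that the charts $O_h$ of $U$ take values in $\bJ$.
\end{proof}

The two intermediate results of \cite{dem} that we bypassed can now be recovered.

\begin{cor}[{\cite[Theorem 3.4 and Lemma 3.14]{dem}}]
If $O\subseteq M^{n+1}$ is open and definable, then $\pi:O\to\pi(O)$ has continuous definable sections over a finite definable open cover of $\pi(O)$. Every cell is definably simply connected.
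\end{cor}

\begin{proof}
For the first assertion, project a finite cover of $O$ by towers. For the second, Fact~\ref{basic}(3) reduces us to open cells, and we use induction on the number of coordinates. Let $C\subseteq M^{n+1}$ be an open cell, cover it by finitely many towers $V_i$, and put $B_i=\pi(V_i)$. The sets $C_i=C\cap\pi^{-1}(B_i)$ are again towers. Since $\pi|_C$ is open and has definably connected fibres, the components of $C_i\cap C_j$ are the preimages of those of $B_i\cap B_j$. So the covers $\{C_i\}$ and $\{B_i\}$ give the same groupoid $\maG$, and $\pi_1(C)\simeq\pi_1(\pi(C))=1$.
\end{proof}

\subsection{The monodromy}\label{sub mon}

The remaining applications in \cite{dem} are the equivalence between locally constant o-minimal sheaves and representations of $\Pi_1(X)$, the classification of coverings, and the Hurewicz and Seifert--van Kampen theorems. They are deduced there from (P1) and (P2) by the arguments of \cite{eep}. Theorem~\ref{main} supplies the same input, and we do not repeat that deduction.

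\end{document}
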